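# On the spectral gap of the METTS Markov chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The method of minimally entangled typical thermal states (METTS) is a standard Markov chain Monte Carlo algorithm for quantum systems at positive temperature. With random or alternating measurement bases it is observed to decorrelate in a few steps, but a general convergence theory has been missing. We bound its spectral gap from below by the gap $\lambda$ of the quantum Gibbs sampler of Chen, Kastoryano and Gilyén. For every Hamiltonian on $n$ qubits and every temperature, METTS with random axes has gap at least $c\lambda/n$, with a universal constant. For finite-range Hamiltonians on a $d$-dimensional lattice the bound improves to $c\lambda/\log^{d+6}(2n/\lambda)$, at every fixed temperature. We prove corresponding bounds for the alternation of the $X$ and $Z$ bases. No commutativity, sign or weak coupling condition is needed. In particular, METTS with random axes has polylogarithmic autocorrelation time at high temperature, and throughout the disordered phase of the transverse-field Ising model in every dimension $d\ge2$.

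**Keywords:** METTS, Markov chain Monte Carlo, spectral gap, quantum Gibbs sampler, Dirichlet form.
**MSC 2020 Classifications:** 60J22, 65C40, 82B10, 82B20, 81P68

## 1 Introduction

Thermal averages of quantum many-body systems are usually computed by sampling. The METTS algorithm of White [1, 2] samples pure states: it evolves a product state in imaginary time, records observables, and measures the result to obtain the next product state. All weights are positive, so the method applies to models with a sign problem, such as the two-dimensional Hubbard model [3]. It also has a version for quantum computers [4].

A separate line of work concerns quantum Gibbs samplers. These are dissipative quantum dynamics that converge to the thermal state, and their spectral gaps are now known for several classes of noncommuting Hamiltonians. We show that such gap estimates transfer to METTS.

### 1.1 Background and Motivation

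Throughout, the inverse temperature is absorbed into the Hamiltonian $H$. The goal is to compute $\operatorname{Tr}(\rho O)$ for observables $O$, where
$$\rho=e^{-H}/\operatorname{Tr}e^{-H},\qquad \Psi=\rho^{1/2}.$$

METTS has the correct stationary law by detailed balance. Its speed depends strongly on the measurement bases, and with a single basis the chain can be reducible. Stoudenmire and White [2] report autocorrelation times below about five steps for well-chosen bases. Binder and Barthel [5] study this choice numerically in the presence of symmetries. There are rigorous results on typical states of the METTS ensemble [6], but we know of no published bound on the spectral gap of the chain for interacting noncommuting Hamiltonians.

The transition probabilities are squared amplitudes of $\Psi$. They involve all sites at once and can vanish through interference, so the usual arguments for local spin dynamics do not apply directly.

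Much more is known about the sampler of Chen, Kastoryano and Gilyén [7]. With single-site Pauli jumps it has a size-independent gap at high temperature [8], in one dimension [9], and in the whole disordered phase of the transverse-field Ising model [10]. This sampler acts on density matrices through quasi-local jumps, whereas METTS is a classical chain with global moves. To our knowledge their gaps have not been compared before.

### 1.2 Overview of the main results

A *collapse scheme* is a probability law on orthonormal bases $b$.

> **Algorithm 1 (METTS).** Start from any basis vector $|i\rangle$ and repeat:
> 1. Form $|\phi_i\rangle=\Psi|i\rangle/\langle i|\rho|i\rangle^{1/2}$ and record $\langle\phi_i|O|\phi_i\rangle$.
> 2. Draw a basis $b'$ from the scheme, independently of the past.
> 3. Replace $|i\rangle$ by $|j\rangle\in b'$ with probability $|\langle j|\phi_i\rangle|^2$.

On $n$ qubits, write $\sigma_v=(X_v,Y_v,Z_v)$ for the Pauli matrices at site $v$. A product basis is the joint eigenbasis of the matrices $u_v\cdot\sigma_v$, for unit vectors $u_v\in\mathbb R^3$. We focus on two schemes.

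* **Random axes.** The axes satisfy $\mathbb E\,u_vu_v^{\mathsf T}=I/3$. For example, each $u_v$ may be uniform on the sphere or on the three coordinate axes.
* **The $XZ$ scheme.** A fair coin selects the $X$ basis or the $Z$ basis for the whole system. The resulting convergence bounds also hold for the usual deterministic alternation of these bases (Lemma 2.1).

Let $\gamma$ be the spectral gap of Algorithm 1. Let $\lambda_{XYZ}$ and $\lambda_{XZ}$ be the gaps of the sampler of [7] with the indicated Pauli jumps at every site, each at unit rate.

**Theorem 1.1.** *Let $\lambda\in(0,1]$ be a lower bound on $\lambda_{XYZ}$ in the case of random axes, and on $\lambda_{XZ}$ in the case of the $XZ$ scheme.*

1. *For every Hamiltonian on $n$ qubits, $\gamma\ge c\lambda/n$ with a universal $c>0$.*
2. *For a finite-range Hamiltonian on a $d$-dimensional lattice, $\gamma\ge c\lambda/\log^{d+6}(2n/\lambda)$.*

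*For finite-range Hamiltonians, the $XZ$ scheme also satisfies $\gamma\ge c\,(\min\{\lambda_{XYZ},1\}/n)^C$. The constants in the last two bounds depend only on $d$ and on the range and local strength of $H$.*

These bounds count steps of the exact chain. They do not address the cost of the imaginary-time evolution in step 1.

### 1.3 Elements of the proofs

Both dynamics can be represented on the Hilbert space of matrices, with $\Psi$ as the stationary vector. A function of the measurement outcome is a diagonal matrix, so it commutes with every jump operator that is diagonal in the same basis.

For item 1 we write the norm lost in a measurement as an integral of squares. Commutators with a diagonal jump turn this integral into an upper bound on the Dirichlet form of that jump. The integral formula is an instance of the resolvent method for quantum data processing inequalities [11, 12, 13].

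Summing over the sites costs a factor $n$. For item 2 we must show that one METTS step controls all sites at once. We first derive an exact identity, (4.3), that expresses the filtered commutators of a slow mode through small vectors that do not depend on the site. We then pair it with the solution of a Poisson equation and bound the sum over sites by squaring a local Hamiltonian. The squaring argument is in the spirit of Knabe [14].

The last assertion requires control of $Y$ jumps, which are diagonal in neither basis. We combine Cheeger's inequality with a splitting into low and high Bohr frequencies, a device used by Chen and Rouzé [15].

### 1.4 Organisation of the manuscript

Section 2 introduces the two Dirichlet forms. Section 3 states the results, Section 4 proves them, and Section 5 lists remaining questions. Appendix A contains the locality estimates.

## 2 Preliminaries

Let $\mathcal M$ be the space of matrices on a finite-dimensional Hilbert space, with inner product $\langle M,M'\rangle=\operatorname{Tr}(M^\dagger M')$ and norm $\|\cdot\|_2$. Operator norms, of matrices or of maps on $\mathcal M$, are written $\|\cdot\|$. Put
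$$K=[H,\cdot\,],\qquad U_t=e^{itK},\qquad \widehat O=\rho^{1/4}O\rho^{1/4}.$$
The map $K$ is self-adjoint on $\mathcal M$, and
$$O\Psi=e^{K/4}\widehat O,\qquad \Psi O=e^{-K/4}\widehat O.\tag{2.1}$$

### 2.1 The METTS kernel

The state of the chain is a pair $(b,i)$. Let $\mu$ be the law under which $b$ follows the scheme and $i$ has conditional law $\mu_b(i)=\langle i|\rho|i\rangle$. Started from $\mu$, and given the two bases, consecutive outcomes have joint law $|\langle j|\Psi|i\rangle|^2$. Hence the kernel $P$ is $\mu$-reversible.

Identify $F\in L^2(\mu)$ with the diagonal matrices $f_b=\sum_iF(b,i)|i\rangle\langle i|$, and write $\mathbb E$ for the average over bases. Then
$$\|F\|^2=\mathbb E\|f_b\Psi\|_2^2=\mathbb E\|\Psi f_b\|_2^2,\qquad \langle F,PF\rangle=\|\mathbb E\widehat f_b\|_2^2.\tag{2.2}$$
Thus $P=V^*V$, where $VF=\mathbb E\widehat f_b$. In particular $P$ is positive semidefinite and has finite rank. We define
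$$\mathcal D(F)=\langle F,(1-P)F\rangle,\qquad \gamma=\inf\{\mathcal D(F):\|F\|=1,\ \mu(F)=0\}.$$

Let $V_b:L^2(\mu_b)\to\mathcal M$ be the map $f\mapsto\widehat f$. Since $V1=\Psi$ and $V^*\Psi=1$,
$$1-\gamma=\max\{\mathbb E\|V_b^*M\|^2:\ M\perp\Psi,\ \|M\|_2=1\}.\tag{2.3}$$

For real $F$, set
$$s_b=\tfrac12(f_b\Psi+\Psi f_b),\qquad w_b=\tfrac12[f_b,\Psi],\qquad s=\mathbb Es_b.$$
Then $f_b\Psi-\Psi f_{b'}=(s_b-s_{b'})+(w_b+w_{b'})$ is the decomposition into Hermitian and anti-Hermitian parts. Taking $b,b'$ independent in (2.2) gives
$$\mathcal D(F)=\tfrac12\mathbb E\|f_b\Psi-\Psi f_{b'}\|_2^2=\mathbb E\|s_b-s\|_2^2+\mathbb E\|w_b\|_2^2+\|\mathbb Ew_b\|_2^2.\tag{2.4}$$

**Lemma 2.1.** *From any initial state, the total variation distance to equilibrium after $N\ge1$ steps is at most $\frac12\|\rho^{-1}\|^{1/2}(1-\gamma)^{N-1}$. In equilibrium, the average of $N$ recorded values of a Hermitian $O$ has mean $\operatorname{Tr}(\rho O)$ and variance at most*
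$$\frac{2}{\gamma N}\Big(\operatorname{Tr}(\rho O^2)-\operatorname{Tr}(\rho O)^2\Big).$$
*Both statements hold for deterministic alternation of the $X$ and $Z$ bases, with $\gamma$ the gap of the $XZ$ scheme. Equilibrium then means the law $\mu_b$ of the current basis.*

*Proof.* Each step contracts centered functions in $L^2$ by the factor $1-\gamma$. For Algorithm 1 this follows from $P\ge0$. For alternation the step is $V_Z^*V_X$ or its adjoint, and centered real unit functions $f,g$ on the two bases satisfy
$$\langle\widehat f,\widehat g\rangle\le\|(\widehat f+\widehat g)/2\|_2^2\le1-\gamma.$$

After one step, the density with respect to equilibrium is at most $\|\rho^{-1}\|$, and hence so is its squared $L^2$ norm. This proves the first claim. For the second, use $\sum_i\mu_b(i)|\phi_i\rangle\langle\phi_i|=\rho$ and $\langle\phi_i|O|\phi_i\rangle^2\le\langle\phi_i|O^2|\phi_i\rangle$, and sum the covariances. ∎

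### 2.2 The quantum Gibbs sampler

Decompose a Hermitian jump operator as $A=\sum_\nu A_\nu$, with $[H,A_\nu]=\nu A_\nu$. The generator of [7] is
$$\mathcal L_A(\sigma)=-i[H_A,\sigma]+\int\Gamma(\omega)\Big(L_\omega\sigma L_\omega^\dagger-\tfrac12\{L_\omega^\dagger L_\omega,\sigma\}\Big)d\omega,$$
where
$$L_\omega=(2\pi)^{-1/4}\sum_\nu e^{-(\omega-\nu)^2/4}A_\nu,\qquad H_A=\tfrac i2\tanh(K/4)\int\Gamma(\omega)L_\omega^\dagger L_\omega\,d\omega.$$
We allow the Gaussian weight $\Gamma(\omega)=e^{-(\omega+1)^2/2}$ and the Metropolis weight $\Gamma(\omega)=e^{-\max(\omega+1/2,\,0)}$.

Define maps on $\mathcal M$ by
$$\partial_\nu M=e^{-\nu/4}A_\nu M-e^{\nu/4}MA_\nu,\qquad \partial[\varphi]=\sum_\nu\varphi(\nu)\partial_\nu,\qquad \partial=\partial[1].$$
They satisfy
$$\partial_\nu\widehat O=\widehat{[A_\nu,O]},\qquad [K,\partial_\nu]=\nu\partial_\nu.\tag{2.5}$$
In particular $\partial_\nu\Psi=0$, and $\partial\widehat f=0$ whenever $[A,f]=0$.

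The Dirichlet form of the sampler is $\mathcal E_A(\widehat O)=-\operatorname{Tr}\big(\Psi O^\dagger\Psi\,\mathcal L_A^\dagger(O)\big)$. By [8, Lemma C.2] and [15, Lemma X.3], it equals
$$\mathcal E_A(M)=\iint\frac{\vartheta(r)}{\cosh2\pi t}\,\|\partial[\varphi_{r,t}]M\|_2^2\,dr\,dt,\qquad \varphi_{r,t}(\nu)=e^{it\nu-(\nu-r)^2/4},\tag{2.6}$$
with $\vartheta(r)=(2\pi)^{-1/2}e^{r/2-1/8}\,\Gamma(r-\frac12)$. For both weights, $0\le\vartheta(r)\le e^{-|r|/2}$. We use nothing else about the sampler.

The gap of a sum or average of such generators is the infimum of the corresponding form over unit vectors $M\perp\Psi$. The quantity $\mathcal E_{u\cdot\sigma_v}(M)$ is a quadratic form in $u$. Hence $\sum_v\mathbb E\,\mathcal L_{u_v\cdot\sigma_v}$ has gap $\lambda_{XYZ}/3$ for random axes, and $\lambda_{XZ}/2$ for the $XZ$ scheme.

## 3 Main Results

The first result needs no tensor product structure.

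**Theorem 3.1.** *There is a universal $c_0>0$ with the following property. Take any Hamiltonian and any collapse scheme. For each basis $b$, let $A_{b,1},\dots,A_{b,m}$ be Hermitian matrices of norm at most one, diagonal in $b$ and measurable as functions of $b$. Then*
$$\gamma\ge\frac{c_0}{m}\operatorname{gap}\Big(\sum_{j=1}^m\mathbb E\,\mathcal L_{A_{b,j}}\Big).$$

The choice $A_{b,v}=u_v\cdot\sigma_v$ gives item 1 of Theorem 1.1. The other results concern lattices.

**Assumption 3.2.** The qubits are indexed by a finite subset of $\mathbb Z^d$, or by a $d$-dimensional discrete torus, with $n$ sites. Moreover $H=\sum_SH_S$, where $H_S$ is Hermitian and supported in a set $S$ of diameter at most $r_0$, and $\sum_{S\ni v}\|H_S\|\le J$ for all $v$.

The number $J$ includes the inverse temperature and need not be small. Under this assumption, positive constants $c,C$ may depend on $d,r_0,J$, and on nothing else.

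**Theorem 3.3.** *Under Assumption 3.2, let $\lambda\in(0,1]$. Suppose that we use random axes and $\lambda_{XYZ}\ge\lambda$, or that we use the $XZ$ scheme and $\lambda_{XZ}\ge\lambda$. Then*
$$\gamma\ge\frac{c\,\lambda}{\log^{d+6}(2n/\lambda)}.$$

Gap estimates for the sampler are usually stated for all three Pauli jumps. The next theorem makes them available for the $XZ$ scheme.

**Theorem 3.4.** *Under Assumption 3.2, if $\lambda_{XYZ}\ge\lambda$ with $\lambda\in(0,1]$, then the $XZ$ scheme satisfies $\gamma\ge c(\lambda/n)^C$.*

**Corollary 3.5.** *Consider the following models on a cube of side $L$, with $n=L^d$ sites.*

(a) *Any Hamiltonian satisfying Assumption 3.2 with $J\le J_*(d,r_0)$, for a suitable $J_*>0$.*

(b) *The transverse-field Ising model $H=-\kappa\sum_{v\sim v'}Z_vZ_{v'}-\zeta\sum_vX_v$, with $d\ge2$, $\zeta>0$ and $0\le\kappa<\kappa_*(\zeta,d)$, where $\kappa_*$ is the critical coupling.*

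(c) *The same model with $d=2$, $\zeta>0$ and $\kappa=\kappa_*(\zeta,2)$.*

*In cases (a) and (b), METTS with random axes has relaxation time $1/\gamma=O(\log^{d+6}n)$ and mixing time $O(n\log^{d+6}n)$. In all three cases, METTS mixes in polynomially many steps from every initial state, both with random axes and with $X/Z$ alternation. The constants may depend on the model parameters.*

*Proof.* Use the Gaussian weight. In case (a), the high-temperature theorem of [8] gives $\lambda_{XYZ}\ge(2\sqrt2e^{1/4})^{-1}$.

By [10, Theorem 1.1], the sampler reaches trace distance $\varepsilon$ in time $C(\log L+\log(1/\varepsilon))$ in case (b), and in time $C(L+2)^C(1+\log(1/\varepsilon))$ in case (c). Letting $\varepsilon\to0$ gives $\lambda_{XYZ}\ge c$ and $\lambda_{XYZ}\ge cn^{-C}$, respectively.

Now apply Theorems 3.3 and 3.4 and Lemma 2.1, noting that $\log\|\rho^{-1}\|\le Cn$. ∎

**Remark 3.6.** No converse comparison holds. If $H$ is diagonal in the $Z$ basis, then $|\langle x|\Psi|z\rangle|^2=2^{-n}\langle z|\rho|z\rangle$ for all $X$-basis vectors $x$ and $Z$-basis vectors $z$. Alternation then produces independent samples. This includes the low-temperature Ising model, for which the sampler is slow [16].

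**Remark 3.7.** METTS can nevertheless be slow, so some hypothesis is needed. Take the low-temperature Ising ferromagnet in the variables $S_v=(X_v+Z_v)/\sqrt2$, on a square of odd side $L$ with free boundary. Let $f$, $g$ and $m$ be the signs of $\sum Z_v$, $\sum X_v$ and $\sum S_v$. The surface-order large deviation bound of [17] and Hoeffding's inequality give
$$\|(f-m)\Psi\|_2+\|(g-m)\Psi\|_2\le Ce^{-cL}.$$
The function $F=(f,g)$ has norm one and is centered by symmetry. Since $[m,\Psi]=0$, formula (2.4) gives $\gamma\le Ce^{-cL}$ for the $XZ$ scheme.

## 4 Proofs of the main results

### 4.1 Arbitrary Hamiltonians

All constants in this subsection are universal.

**Proposition 4.1.** *If $A$ is Hermitian, diagonal in $b$, and $\|A\|\le1$, then*
$$\mathcal E_A(M)\le C\big(\|M\|_2^2-\|V_b^*M\|^2\big)\qquad\text{for all }M\in\mathcal M.$$

*Proof.* Let $k(x)=1/(2\cosh(x/2))$, so that $\int k(x)e^{itx}dx=\pi/\cosh\pi t$.

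*Step 1: the norm lost in the measurement.* Put $f=V_b^*M$, and let $\|f\|_b$ be its norm in $L^2(\mu_b)$. Define
$$W_r=k(K-r)^{1/2}M-k(r)\,k(K-r)^{-1/2}\widehat f.$$
We have $\int k=\pi$ and $\int k(r)^2/k(x-r)\,dr=\pi\cosh(x/2)$. Also $\langle M,\widehat f\rangle=\|f\|_b^2$, and (2.1) gives
$$\langle\widehat f,\cosh(K/2)\widehat f\rangle=\tfrac12\big(\|f\Psi\|_2^2+\|\Psi f\|_2^2\big)=\|f\|_b^2.$$
Expanding the square therefore yields
$$\int\|W_r\|_2^2\,dr=\pi\big(\|M\|_2^2-\|f\|_b^2\big).\tag{4.1}$$

*Step 2: eliminating $f$.* Let $A^L$ and $A^R$ denote left and right multiplication by $A$. For every $r$,
$$\partial=e^{-(K-r)/4}A^Le^{(K-r)/4}-e^{(K-r)/4}A^Re^{-(K-r)/4}.$$
Since $k(x)^{1/2}e^{\pm x/4}\le1$, the map $R_r=k(K-r)^{1/2}\,\partial\,k(K-r)^{1/2}$ has norm at most $2$. By (2.5) and $\partial\widehat f=0$,
$$R_rW_r=k(K-r)^{1/2}\sum_\nu k(K-r-\nu)\,\partial_\nu M.$$
Project onto each eigenspace $K=\omega$ and substitute $r\mapsto\omega-r$ there. With $\Xi(x)=\sum_\nu k(x-\nu)\partial_\nu M$, this gives
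$$\int k(x)\|\Xi(x)\|_2^2\,dx=\int\|R_rW_r\|_2^2\,dr\le4\pi\big(\|M\|_2^2-\|f\|_b^2\big).\tag{4.2}$$

*Step 3: changing the filter.* The identity
$$\varphi(\nu)=\frac1{2\pi}\int k(x-\nu)\big[\varphi(x+i\pi)+\varphi(x-i\pi)\big]dx$$
holds for $\varphi(\nu)=e^{it\nu}$. By Fourier superposition it holds for $\varphi_{r,t}$. Thus
$$\partial[\varphi_{r,t}]M=\frac1{2\pi}\sum_\pm e^{\mp\pi t}\int e^{itx}e^{-(x-r\pm i\pi)^2/4}\,\Xi(x)\,dx.$$
As $e^{2\pi|t|}\le2\cosh2\pi t$, Plancherel's theorem in $t$ gives
$$\int\frac{\|\partial[\varphi_{r,t}]M\|_2^2}{\cosh2\pi t}\,dt\le C\int e^{-(x-r)^2/2}\|\Xi(x)\|_2^2\,dx.$$
Finally, $\int e^{-|r|/2}e^{-(x-r)^2/2}dr\le Ck(x)$. The claim follows from (2.6) and (4.2). ∎

*Proof of Theorem 3.1.* Let $M$ attain the maximum in (2.3). By Proposition 4.1, the gap in the statement is at most
$$\sum_j\mathbb E\,\mathcal E_{A_{b,j}}(M)\le Cm\big(1-\mathbb E\|V_b^*M\|^2\big)=Cm\gamma.\qquad∎$$

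### 4.2 Lattice Hamiltonians

#### 4.2.1 Filtered commutators

For a Hermitian $A$, define
$$D=\partial[\operatorname{sech}(\cdot/4)],\qquad D(t)=U_tDU_{-t},\qquad h_A=\int e^{-|t|}D(t)^\dagger D(t)\,dt.$$
By (2.5), $D(t)=\sum_\nu e^{it\nu}\operatorname{sech}(\nu/4)\partial_\nu$. Put also $T=\tanh(K/4)$. The first lemma holds for any Hamiltonian.

**Lemma 4.2.** *We have $\mathcal E_A(M)\le C\langle M,h_AM\rangle$. Moreover, if $f$ is Hermitian, $s_f=\frac12(f\Psi+\Psi f)$ and $w_f=\frac12[f,\Psi]$, then*
$$Ds_f-TDw_f=\operatorname{sech}(K/4)\,\widehat{[A,f]},\tag{4.3}$$
$$\|s_f-U_ts_f\|_2\le(2+4|t|)\,\|w_f\|_2.\tag{4.4}$$

*Proof.* Completing the square gives
$$\cosh(\nu/4)\,e^{-(\nu-r)^2/4}=\tfrac12\sum_\pm e^{\pm r/4+1/16}e^{-(\nu-r\mp1/2)^2/4}.$$
Inserting $e^{-x^2/4}=\pi^{-1/2}\int e^{-u^2+iux}du$, we obtain
$$\partial[\varphi_{r,t}]=\frac{e^{1/16}}{2\sqrt\pi}\sum_\pm e^{\pm r/4}\int e^{-iur}e^{-u^2\mp iu/2}D(t+u)\,du.$$
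Since $\vartheta(r)e^{|r|/2}\le1$, Plancherel's theorem in $r$ shows that
$$\mathcal E_A(M)\le C\iint\frac{e^{-2u^2}}{\cosh2\pi t}\|D(t+u)M\|_2^2\,du\,dt\le C\langle M,h_AM\rangle.$$

The map $\partial_\nu$ raises the eigenvalue of $K$ by $\nu$. The subtraction formula for $\cosh$ therefore gives
$$\partial=\cosh(K/4)\,D\cosh(K/4)-\sinh(K/4)\,D\sinh(K/4).$$
By (2.1), $s_f=\cosh(K/4)\widehat f$ and $w_f=\sinh(K/4)\widehat f$. Applying the last display to $\widehat f$ proves (4.3). Inequality (4.4) follows from $|1-e^{itx}|\le\min(2,|tx|)$ and $|\coth(x/4)|\le1+4/|x|$. ∎

We will also use the Fourier representation
$$\tanh(x/4)=\mathrm{p.v.}\!\int\tau(u)e^{iux}du,\qquad \tau(u)=\frac{2}{i\sinh2\pi u}.\tag{4.5}$$
Since $[U_u,D(t)]=(D(t+u)-D(t))U_u$, it gives the absolutely convergent formula
$$[T,D(t)]=\int\tau(u)\Big(\int_0^uD'(t+u')\,du'\Big)U_u\,du.\tag{4.6}$$

From now on Assumption 3.2 is in force. The space $\mathcal M$ is the tensor product over the sites of the spaces of $2\times2$ matrices. Supports of maps on $\mathcal M$ refer to this product. Write $D^{(0)}=D$ and $D^{(1)}=D'$. The next lemma is proved in Appendix A.

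**Lemma 4.3.** *Let $A$ be Hermitian, supported at a site $v$, with $\|A\|\le1$. Let $\ell\ge1$, $t\in\mathbb R$ and $j\in\{0,1\}$.*

(a) *$\|D^{(j)}(t)\|\le C$.*

(b) *$D^{(j)}(t)$ is within $Ce^{|t|/2-\ell}$ in norm of a map of norm at most $C$, supported in the ball of radius $C\ell$ about $v$.*

(c) *For all $x\in\mathcal M$, $\ \|D^{(j)}(t)x\|_2^2\le C\ell^{2j+1}e^{|t|}\langle x,(h_A+e^{-\ell})x\rangle$.*

(d) *There is $a=a(d,r_0,J)>0$ such that, for every $\Omega\ge0$, we can write $A=A_{\rm lo}+A_{\rm hi}$ with $\|A_{\rm hi}\|\le Ce^{-a\Omega}$ and $\|\Psi^{-1}A_{\rm lo}\Psi\|\le Ce^{\Omega/2}$.*

#### 4.2.2 Sums of local operators

The following estimate is what removes the factor $n$.

**Lemma 4.4.** *Let $h_v>0$ and $Q_v$ be operators on a finite tensor product, both supported in a set $S_v$. Suppose that each $S_v$ meets at most $q$ of these sets, including itself, that $\|h_v\|\le\alpha$, and that*
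$$|\langle x,Q_vx'\rangle|\le\|h_v^{1/2}x\|\,\|h_v^{1/2}x'\|\qquad\text{for all }x,x'.$$
*Then $G=\sum_vh_v$ satisfies*
$$\Big\|\sum_vQ_vy\Big\|^2\le\|Gy\|^2+2q\alpha\langle y,Gy\rangle\qquad\text{for all }y.$$

*Proof.* Write $Q_v=h_v^{1/2}\Theta_vh_v^{1/2}$, where $\Theta_v$ is a contraction supported in $S_v$.

If $S_v$ and $S_{v'}$ are disjoint, put $z=h_v^{1/2}h_{v'}^{1/2}y$. Operators with disjoint supports commute, so
$$|\langle Q_vy,Q_{v'}y\rangle|=|\langle\Theta_vz,\Theta_{v'}z\rangle|\le\|z\|^2=\langle h_vy,h_{v'}y\rangle.$$
If the supports meet, both $|\langle Q_vy,Q_{v'}y\rangle|$ and $|\langle h_vy,h_{v'}y\rangle|$ are at most $\frac\alpha2\langle y,(h_v+h_{v'})y\rangle$. Summing over all ordered pairs proves the claim. ∎

#### 4.2.3 Proof of Theorem 3.3

We may assume $\gamma\le\frac12$.

*Step 1: a slow mode and its Poisson equation.* Since $P$ has finite rank, there is a real centered unit function $F$ with $\mathcal D(F)=\gamma$. In the notation of (2.4),
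$$\mathbb E\|s_b-s\|_2^2+\mathbb E\|w_b\|_2^2\le\gamma.\tag{4.7}$$
The left side equals $1-\|s\|_2^2$, because $\mathbb E\|s_b\|_2^2+\mathbb E\|w_b\|_2^2=1$. Hence $\frac12\le\|s\|_2^2\le1$. Also $\langle\Psi,s\rangle=\mu(F)=0$.

Let $D_{b,v}$ and $h_{b,v}$ be the maps $D$ and $h_A$ for $A=u_v\cdot\sigma_v$. Put
$$h_v=\mathbb Eh_{b,v},\qquad G=\sum_vh_v.$$
For each $x$, the quantity $\langle x,h_{b,v}x\rangle$ is a nonnegative quadratic form in $u_v$. Hence $h_{b,v}\le3h_v$ in both schemes.

We have $G\Psi=0$, and Lemma 4.2 gives $G\ge c\lambda$ on $\Psi^\perp$. So there is $y\perp\Psi$ with $Gy=s$, and
$$\|Gy\|_2\le1,\qquad \|y\|_2\le C/\lambda,\qquad \langle y,Gy\rangle\le C/\lambda.\tag{4.8}$$
Set $\ell=C_1\log(2n/\lambda)$ and $\eta=e^{-\ell}$, where $C_1\ge2$ will be fixed below. Then $n\eta\le2^{-C_1}\lambda$.

*Step 2: a bound on the sum over sites.* We claim that for all $b$, $t$, $t'$ and $j\in\{0,1\}$,
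$$\Big\|\sum_vD_{b,v}^{(j)}(t')^\dagger D_{b,v}(t)\,y\Big\|_2\le C\ell^{1+j}e^{(|t|+|t'|)/2}\,(\ell^d/\lambda)^{1/2}.\tag{4.9}$$
Define
$$Q_v=\frac{D_{b,v}^{(j)}(t')^\dagger D_{b,v}(t)}{C_2\,\ell^{1+j}e^{(|t|+|t'|)/2}}.$$
For a large enough constant $C_2$, Lemma 4.3(c) and $h_{b,v}\le3h_v$ give
$$|\langle x,Q_vx'\rangle|^2\le\langle x,(h_v+\eta)x\rangle\,\langle x',(h_v+\eta)x'\rangle.\tag{4.10}$$
By Lemma 4.3(a) and (b), both $Q_v$ and $h_v$ are within $C\eta$ of maps supported in the ball $S_v$ of radius $C\ell$ about $v$.

Let $\widetilde Q_v$ and $\widetilde h_v$ be the averages of $Q_v$ and $h_v+\eta$ under conjugation by a Haar unitary on the tensor factors outside $S_v$. These averages are supported in $S_v$, and
$$\|\widetilde Q_v-Q_v\|+\|\widetilde h_v-h_v\|\le C\eta.$$
By the Cauchy–Schwarz inequality, averaging preserves (4.10). Lemma 4.4 therefore applies to $\widetilde Q_v$ and $\widetilde h_v$, with $q\le C\ell^d$ and $\alpha\le C$. It gives
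$$\Big\|\sum_vQ_vy\Big\|_2\le Cn\eta\|y\|_2+\Big[\big(\|Gy\|_2+Cn\eta\|y\|_2\big)^2+C\ell^d\big(\langle y,Gy\rangle+Cn\eta\|y\|_2^2\big)\Big]^{1/2}.$$
By (4.8) and $n\eta\le\lambda$, the right side is at most $C(\ell^d/\lambda)^{1/2}$. This proves (4.9).

*Step 3: pairing with the slow mode.* Since $Gy=s$,
$$\tfrac12\le\|s\|_2^2=\mathbb E\int e^{-|t|}I_b(t)\,dt,\qquad I_b(t)=\sum_v\langle D_{b,v}(t)y,D_{b,v}(t)s\rangle.\tag{4.11}$$
The range $|t|>\ell$ contributes at most $Cn\eta/\lambda$ in absolute value. Fix $C_1$ so that this is at most $\frac14$.

The matrix $f_b$ commutes with every $u_v\cdot\sigma_v$. By (4.3),
$$D_{b,v}(t)U_ts_b=TD_{b,v}(t)U_tw_b.$$
It follows that
$$D_{b,v}(t)s=D_{b,v}(t)z_{b,t}+[T,D_{b,v}(t)]\,U_tw_b,\qquad z_{b,t}=s-U_ts_b+TU_tw_b.$$
Neither $z_{b,t}$ nor $w_b$ depends on $v$. Inserting (4.6), we obtain
$$\begin{aligned}I_b(t)={}&\Big\langle\sum_vD_{b,v}(t)^\dagger D_{b,v}(t)y,\ z_{b,t}\Big\rangle\\&+\int\tau(u)\int_0^u\Big\langle\sum_vD_{b,v}'(t+u')^\dagger D_{b,v}(t)y,\ U_{t+u}w_b\Big\rangle\,du'\,du.\end{aligned}$$

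By (4.4), $\|z_{b,t}\|_2\le\|s-s_b\|_2+(3+4|t|)\|w_b\|_2$. Moreover $\int|u\,\tau(u)|e^{|u|/2}du<\infty$. For $|t|\le\ell$, estimate (4.9) now gives
$$e^{-|t|}|I_b(t)|\le C\ell^2(\ell^d/\lambda)^{1/2}\big(\|s-s_b\|_2+\|w_b\|_2\big).$$
Integrate over $|t|\le\ell$, average over $b$, and use (4.7) and (4.11). The result is
$$\tfrac14\le C\ell^3(\ell^d/\lambda)^{1/2}\gamma^{1/2},$$
that is, $\gamma\ge c\lambda/\ell^{d+6}$. ∎

### 4.3 The $XZ$ scheme and the full Pauli sampler

*Proof of Theorem 3.4.* Let $\theta=\min(a,\frac12)$, with $a$ as in Lemma 4.3(d). It suffices to show that $\gamma\le\varepsilon^4$ implies $\lambda\le Cn\varepsilon^{2\theta}$, for every $\varepsilon>0$ below a small constant.

*Step 1: a bottleneck.* Cheeger's inequality [18] gives a set $S$ of states with $p=\mu(S)\in(0,\frac12]$ and $\mathcal D(\mathbf 1_S)\le\sqrt{2\gamma}\,p$. Its indicator corresponds to two projections: $f$, diagonal in the $Z$ basis, and $g$, diagonal in the $X$ basis. Put $\Delta=f-g$. By (2.4),
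$$\|\Delta\Psi\|_2+\|\Psi\Delta\|_2+\|[f,\Psi]\|_2\le C\varepsilon\sqrt p.\tag{4.12}$$

Let $p_f=\|f\Psi\|_2^2$. Since $p$ is the mean of $p_f$ and $\|g\Psi\|_2^2$, we have $p/2\le p_f\le3p/2$ for small $\varepsilon$. The squared distance from $f\Psi$ to $\mathbb C\Psi$ is $p_f(1-p_f)\ge p/8$. By (4.12), the squared distance from $s_f$ to $\mathbb C\Psi$ is at least $cp$. Therefore
$$c\lambda p\le\sum_v\ \sum_{A\in\{X_v,Y_v,Z_v\}}\mathcal E_A(s_f).\tag{4.13}$$

*Step 2: reduction to commutators.* Set $\|O\|_*=\|\operatorname{sech}(K/4)\widehat O\|_2$. Then $\|O^\dagger\|_*=\|O\|_*$, and (2.1) gives
$$\|O\|_*\le2\min\big(\|O\Psi\|_2,\|\Psi O\|_2\big).$$
Lemmas 4.2 and 4.3(a), together with (4.12), show that
$$\|D(t)s_f\|_2=\|DU_{-t}s_f\|_2\le\|[A,f]\|_*+C(1+|t|)\varepsilon\sqrt p.$$
Thus $\mathcal E_A(s_f)\le C\|[A,f]\|_*^2+C\varepsilon^2p$. By (4.13), it remains to prove $\|[A,f]\|_*\le C\varepsilon^\theta\sqrt p$ for each single-site Pauli matrix.

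*Step 3: the three Pauli matrices.* We drop the site index. We have $[Z,f]=0$. Also $[X,f]=X\Delta-\Delta X$, which is controlled by (4.12).

For $Y=iXZ$, write $[Y,f]=O-O^\dagger$ with $O=(1-f)Yf$. The relations $[X,g]=[Z,f]=0$ and $(1-g)f=\Delta f$ give
$$O=(1-g)Yf-\Delta Yf=iX\Delta Zf-\Delta Yf.$$
Hence $\|O\|_*\le2\|\Delta Zf\Psi\|_2+2\|\Psi\Delta\|_2$. Split $Z$ by Lemma 4.3(d), with $\Omega=\log(1/\varepsilon)$:
$$\Delta Zf\Psi=\Delta Z_{\rm hi}f\Psi+\Delta Z_{\rm lo}[f,\Psi]+\Delta\Psi\,(\Psi^{-1}Z_{\rm lo}\Psi)f.$$
The three terms have $\|\cdot\|_2$-norms at most $C\varepsilon^a\sqrt p$, $C\varepsilon\sqrt p$ and $C\varepsilon^{1/2}\sqrt p$, respectively. This completes the proof. ∎

## 5 Summary and Outlook

A spectral gap for the quantum Gibbs sampler yields a spectral gap for METTS, without perturbative assumptions. On lattices, when the jumps match the measurement axes, the loss is polylogarithmic. Any further gap estimate for the sampler with single-site Pauli jumps will therefore give error bounds for METTS.

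Three questions remain open.

* We do not know whether the logarithms in Theorem 3.3 can be removed. We have not optimized their exponent.
* Theorem 3.4 loses a power of $n$. A comparison between $\lambda_{XZ}$ and $\lambda_{XYZ}$ with polylogarithmic loss would extend the sharper bounds of Corollary 3.5 to $X/Z$ alternation.
* Our worst-case mixing bounds contain the factor $\log\|\rho^{-1}\|$, which is of order $n$. An entropy analogue of Theorem 3.3 could replace it by a logarithm of $n$.

## Appendix A. Locality estimates

*Proof of Lemma 4.3.* Let $A(z)=e^{izH}Ae^{-izH}$. A nested commutator of $A$ with $m$ interaction terms is supported on at most $C(m+1)$ sites. Hence $\|K^mA\|\le C^mm!$. Real-time evolution preserves the operator norm, so $A(z)$, $A'(z)$ and $A''(z)$ are bounded by $C$ on a strip $|\operatorname{Im}z|\le a$, with $a=a(d,r_0,J)>0$.

*(a)* Since $e^{\mp\nu/4}\operatorname{sech}(\nu/4)=1\mp\tanh(\nu/4)$, formula (4.5) gives
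$$\begin{aligned}D(z)M&=\big(A(z)-B(z)\big)M-M\big(A(z)+B(z)\big),\\ B(z)&=\int\tau(u)\int_0^uA'(z+u')\,du'\,du.\end{aligned}\tag{A.1}$$
The function $|u\,\tau(u)|$ is integrable. So $D(z)$ and $D'(z)$ are bounded by $C$ on the whole strip.

*(b)* If $|t|>2\ell$, use the zero map. Otherwise, discard the range $|u|>\ell$ in (A.1) and in its derivative, at a cost of at most $Ce^{-\ell}$. The remaining terms involve $A(t')$, $A'(t')$ and $A''(t')$ with $|t'|\le3\ell$. These are time evolutions of bounded observables supported within a bounded distance of $v$. By the Lieb–Robinson bound [19, 20], each is within $Ce^{C|t'|-cR}$ of an observable supported in the ball of radius $R$ about $v$. Take $R$ to be a large constant multiple of $\ell$.

*(c)* Let $\Phi(u)=e^{-u^2}D(t+u)x$ and $\widetilde\Phi(\xi)=\int\Phi(u)e^{-i\xi u}du$. Shifting the contour within the strip gives $\|\widetilde\Phi(\xi)\|_2\le Ce^{-a|\xi|}\|x\|_2$. For $j\in\{0,1\}$,
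$$D^{(j)}(t)x=\Phi^{(j)}(0)=\frac1{2\pi}\int(i\xi)^j\,\widetilde\Phi(\xi)\,d\xi.$$
The range $|\xi|>\ell/a$ contributes at most $C\ell^je^{-\ell}\|x\|_2$. By the Cauchy–Schwarz inequality and Plancherel's theorem, the squared norm of the remaining part is at most
$$C\ell^{2j+1}\int e^{-2u^2}\|D(t+u)x\|_2^2\,du.$$
The claim follows from $e^{-2u^2}\le Ce^{|t|}e^{-|t+u|}$.

*(d)* Put
$$\widetilde A(\xi)=\int e^{-u^2-i\xi u}A(u)\,du=\sqrt\pi\sum_\nu e^{-(\xi-\nu)^2/4}A_\nu.$$
The same contour shift gives $\|\widetilde A(\xi)\|\le Ce^{-a|\xi|}$, and Fourier inversion gives $A=\frac1{2\pi}\int\widetilde A(\xi)\,d\xi$. Since $\Psi^{-1}A_\nu\Psi=e^{\nu/2}A_\nu$, completing the square yields
$$\Psi^{-1}\widetilde A(\xi)\Psi=e^{\xi/2+1/4}\,\widetilde A(\xi+1).$$
Let $A_{\rm lo}$ and $A_{\rm hi}$ be the parts of the inversion integral over $|\xi|\le\Omega$ and $|\xi|>\Omega$. Both bounds follow. ∎
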